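\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\EMIS}{\textnormal{\bf EMIS}\xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[The conjugacy problem for even meet involution systems]{The conjugacy problem for even meet involution systems and complexes of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{even meet involution system} is a group generated by a finite set of involutions that has a sign character and whose weak order is a meet-semilattice. Dos Santos, Hohlweg and Trufanov introduced this generalization of Coxeter systems and asked whether its conjugacy problem is solvable. We prove that it is: two conjugate elements are always related by a sequence of conjugations by generators, along which the length exceeds the larger of their lengths by at most a constant. We also show that translation lengths are computable integers and that centralizers of elements are of type $F_\infty$.

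More generally, we solve the conjugacy problem in every group acting geometrically on the tope graph of a complex of oriented matroids, and in particular on a bipartite mediangle graph. The proof uses neither a CAT(0) metric nor an automatic structure. It rests on a fixed point argument, which shows that every automorphism of a finite-dimensional $\ell^1$-convex cube complex has an axis or a fixed point, and that its displacement function has connected sublevel sets.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $W$ be a group generated by a finite set $S$ of involutions, with identity $e$ and length function $\ell$. The \emph{weak order} on $W$ is given by $u\leq_R v$ if $\ell(v)=\ell(u)+\ell(u^{-1}v)$. Following Dos Santos, Hohlweg and Trufanov~\cite{DHT}, we call $(W,S)$ an \emph{even meet involution system} (\EMIS for short) if $w\mapsto(-1)^{\ell(w)}$ is a character of $W$ and $(W,\leq_R)$ is a meet-semilattice.

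Coxeter systems are \EMIS by a theorem of Bj\"orner~\cite{Bj84}, and so are cactus groups. Every \EMIS is finitely presented~\cite{DHT}, and one would like to know how much of the theory of Coxeter groups follows from the semilattice property alone. This article answers the following question from~\cite[\S7.3]{DHT}: \emph{does every \EMIS have solvable conjugacy problem?}

\smallskip
The cases settled so far rely on additional structure. Coxeter groups act geometrically on CAT(0) spaces~\cite{Mo88}, where convexity of the metric solves the conjugacy problem~\cite[III.$\Gamma$.1]{BH99}, and Krammer~\cite{Kr09} obtained an efficient algorithm from their root systems. The CAT(0) argument also covers the \EMIS with median Cayley graph. Another route is biautomaticity, which is known for Coxeter groups~\cite{OP22}, for quasi-Coxeter systems~\cite[\S6.2]{DHT} and, under additional hypotheses, for groups acting on CAT(0) Coxeter cell complexes~\cite{KT26,Blowups}. Whether a general \EMIS is CAT(0) or biautomatic is left open in~\cite{DHT}. A similar difficulty arises for the mediangle graphs of Genevois~\cite{Ge22}. Chepoi, Genevois and Knauer~\cite{CGK} showed that they bound contractible cell complexes, but the cells come from oriented matroids that need not be realizable, and so carry no natural Euclidean metric.

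\smallskip
Denote by $D(W,S)$ the largest length of the join of a bounded subset of $S$. For a Coxeter system, this is the largest length of an element of a finite standard parabolic subgroup. Our main result is the following.

\begin{thm}[Theorem~\ref{thm:EMIS}]\label{thm:1}
Let $(W,S)$ be an \EMIS. Two elements $w,w'\in W$ are conjugate if and only if there is a sequence $w=w_0,w_1,\dots,w_r=w'$ such that, for $1\leq i\leq r$,
$$
w_i=s_iw_{i-1}s_i\ \text{ with } s_i\in S\qquad\text{and}\qquad \ell(w_i)\leq\max\{\ell(w),\ell(w')\}+2D(W,S).
$$
The conjugacy problem in $W$ is solvable.
\end{thm}

For Coxeter systems, finer descriptions of conjugacy classes by such sequences are due to Geck and Pfeiffer~\cite{GP93} in the finite case, with a uniform proof by He and Nie~\cite{HN12}, and to Marquis~\cite{Ma21} in general. Their proofs use respectively the classification, the reflection representation and the CAT(0) metric.

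We begin in \S\ref{se:Walls} by showing that the Cayley graph of an \EMIS is a \emph{COM graph}, that is, the tope graph of a (possibly infinite) complex of oriented matroids in the sense of Bandelt, Chepoi and Knauer~\cite{BCK18}. This is the only place where the weak order is used, and the conjugacy problem is solved in this larger setting.

\begin{thm}[Theorem~\ref{thm:COM}]\label{thm:2}
Let $G$ be a group acting geometrically on a COM graph, for instance on a bipartite mediangle graph. Then $G$ has solvable conjugacy problem, and its conjugator length function is at most exponential.
\end{thm}

In \S\ref{se:Ample}, we thicken a COM graph into a contractible cube complex $\Sigma$ and solve the word problem. The complex $\Sigma$ is usually not CAT(0), but it is \emph{ample}: it is metrically convex for the $\ell^1$-metric $d$ of an infinite-dimensional cube. The heart of the article is \S\ref{se:Displacement}, where we prove that automorphisms of ample complexes retain two properties of semisimple isometries of CAT(0) spaces.

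\begin{thm}[Theorem~\ref{thm:Main}]\label{thm:3}
Let $g$ be an automorphism of a finite-dimensional ample cube complex $\Sigma$.
\begin{enumerate}
\item There are a point $u\in\Sigma$ and an integer $\tau(g)\geq0$ such that $d(u,g^ku)=k\,\tau(g)$ for all $k\geq0$.
\item For every $r\geq\tau(g)$, the set $\{p\in\Sigma\mid d(p,gp)\leq r\}$ is path-connected.
\end{enumerate}
\end{thm}

For CAT(0) cube complexes, (1) is due to Haglund~\cite{Ha23}. Our proof starts from the observation that if a point $u$ lies between $x$ and $gu$, then $g$ moves $u$ no farther than it moves $x$. In a normed space, such points are given by the solutions of $u=(1-t)x+t\,gu$, which form Browder's approximating curve~\cite{Bro67}. This equation makes no sense in $\Sigma$. Instead, we use a fixed point theorem to show that the set of such points for $x$, together with the corresponding set for $y$, contains a path from $x$ to $y$.

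Theorems~\ref{thm:1} and~\ref{thm:2} are deduced in \S\ref{se:Conjugacy}, where we also study powers and roots. Centralizers are the subject of \S\ref{se:Centralizers}.

\begin{thm}\label{thm:4}
Let $(W,S)$ be an \EMIS and $w\in W$.
\begin{enumerate}
\item The limit of $\ell(w^k)/k$ is an integer, computable from $w$. One can decide whether $w$ has finite order and, given $k$, whether $w$ is a $k$-th power (Corollary~\ref{cor:Powers}).
\item The centralizer of $w$ is of type $F_\infty$, hence finitely presented (Theorem~\ref{thm:Centralizer}).
\end{enumerate}
\end{thm}

We do not decide whether every \EMIS is CAT(0) or biautomatic. This and other remaining problems are discussed in \S\ref{se:Open}.

%%%%%%%%%%
\section{Walls and cells of an \EMIS}\label{se:Walls}

All graphs are simple, connected and locally finite, and we identify a graph with its set of vertices. A group acts \emph{geometrically} on a graph if it acts by automorphisms, with finite vertex stabilizers and finitely many orbits of vertices.

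\subsection{Apiculate graphs}
Let $X$ be a graph with path metric $d$. The \emph{interval} $I(u,v)$ is the set of vertices on geodesics from $u$ to $v$. Each vertex $\omega$ defines a partial order on $X$:
$$
u\leq_\omega v\iff u\in I(\omega,v).
$$
The graph is \emph{apiculate}~\cite{BC07} if all these orders are meet-semilattices. In this case every bounded subset of $(X,\leq_\omega)$ has a join, namely its upper bound closest to $\omega$.

If $(W,S)$ is an \EMIS, its Cayley graph $\Cay(W,S)$, with edges $\{w,ws\}$, is bipartite because of the sign character. It is apiculate because $\leq_e$ is the weak order and $W$ acts transitively by left multiplication.

A \emph{gate} of a vertex $z$ in a subset $\sigma\subseteq X$ is a vertex of $\sigma$ that belongs to $I(z,w)$ for every $w\in\sigma$. The subset $\sigma$ is \emph{gated} if every vertex of $X$ has a gate in it.

\subsection{Walls}
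Let $X$ be bipartite. For an edge $ab$, let $X_{ab}$ be the set of vertices closer to $a$ than to $b$. The partition $\{X_{ab},X_{ba}\}$ of $X$ is the \emph{wall} of $ab$. We say that $X$ is a \emph{partial cube} if every edge joining the two sides of a wall $H$ has $H$ as its own wall. A geodesic then crosses each wall at most once, so $d(u,v)$ is the number of walls separating $u$ from $v$, and intervals are convex. By~\cite{Dj73}, this agrees with the usual definition of a partial cube as an isometric subgraph of a hypercube.

\begin{prop}\label{prop:PartialCube}
A bipartite apiculate graph is a partial cube.
\end{prop}

\begin{proof}
As in~\cite[\S4.1]{DHT}, call a cycle \emph{irreducible} if its edge set is not a sum modulo $2$ of shorter cycles. It is then not a sum of shorter closed walks either. Let $C$ be an irreducible cycle of length $2k$. We first recall, with their proofs, two facts from~\cite[\S4.1]{DHT}.

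First, $C$ is isometrically embedded, since a shortcut would split it into two shorter closed walks. Second, let $v\in C$ have neighbors $v',v''$ and opposite vertex $\bar v$ in $C$. Then the join $j$ of $v'$ and $v''$ for $\leq_v$ is $\bar v$. Indeed $j\leq_v\bar v$. If $j\neq\bar v$, geodesics from $j$ to $v'$, $v''$ and $\bar v$ split $C$ into three closed walks of lengths $2d(v,j)$, $2k-2$ and $2k-2$, all smaller than $2k$.

Now let $z\in X$ and choose $v\in C$ farthest from $z$. As $X$ is bipartite, $v',v''\leq_vz$. Hence $w\leq_v\bar v\leq_vz$ for all $w\in C$, which means that $\bar v$ is a gate of $z$ in $C$. Every vertex is on the same side of the wall of an edge of $C$ as its gate. Therefore two edges of $C$ have the same wall if and only if they are equal or opposite.

Fix an edge $ab$, and let $E$ be the set of edges with the same wall as $ab$. We have seen that $E$ meets each irreducible cycle in $0$ or $2$ edges, so it meets every cycle in an even number of edges. Let $a'b'\neq ab$ be an edge with $a'\in X_{ab}$ and $b'\in X_{ba}$. A geodesic from $a$ to $a'$ stays in $X_{ab}$, and a geodesic from $b$ to $b'$ stays in $X_{ba}$, so neither contains an edge of $E$. They form a cycle with $ab$ and $a'b'$. Since $ab\in E$, we get $a'b'\in E$.
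\end{proof}

\subsection{Cells and COM graphs}

\begin{defi}
A \emph{cell} of a partial cube $X$ is a nonempty subset $\sigma$ in which every vertex $v$ has an \emph{antipode} $\bar v$, that is, a vertex such that $\sigma=I(v,\bar v)$. A \emph{COM graph} is a partial cube all of whose cells are gated.
\end{defi}

Cells are finite and convex, and vertices and edges are cells. In the Cayley graph of a Coxeter system, the cells are the cosets of the finite standard parabolic subgroups.

\begin{lem}\label{lem:Antipode}
Let $v,w$ be vertices of a cell $\sigma$. If $a\leq_vw$ for every neighbor $a$ of $v$ in $\sigma$, then $w=\bar v$.
\end{lem}

\begin{proof}
Some geodesic from $w$ to $\bar w$ passes through $v$. If $v\neq\bar w$, the vertex $a$ following $v$ on this geodesic lies in $\sigma$ and does not satisfy $a\leq_vw$. So $v=\bar w$, that is, $w=\bar v$.
\end{proof}

For graphs already known to be partial cubes, the first assertion below is proved in~\cite{CGK}. It is also shown there that bipartite mediangle graphs are apiculate, so they are COM graphs.

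\begin{prop}\label{prop:EMISCOM}
A bipartite apiculate graph is a COM graph. If $(W,S)$ is an \EMIS, the cells of $\Cay(W,S)$ have diameter at most $D(W,S)$.
\end{prop}

\begin{proof}
Let $\sigma$ be a cell and $v\in\sigma$. The join for $\leq_v$ of the neighbors of $v$ in $\sigma$ lies in $I(v,\bar v)=\sigma$, so it is $\bar v$ by Lemma~\ref{lem:Antipode}. This gives the bound on the diameter. Given $z\in X$, choose $v\in\sigma$ farthest from $z$. Its neighbors in $\sigma$ are below $z$ for $\leq_v$. Hence $\bar v\leq_vz$, and $\bar v$ is a gate of $z$ in $\sigma$.
\end{proof}

\begin{lem}\label{lem:FiniteCells}
In a COM graph, each vertex belongs to finitely many cells.
\end{lem}

\begin{proof}
It is enough to show that two cells $\sigma,\sigma'$ that contain $v$ and the same neighbors of $v$ are equal. Let $\bar v$ be the antipode of $v$ in $\sigma$, and let $w$ be the gate of $\bar v$ in $\sigma'$. Then $w\in I(v,\bar v)=\sigma$. Each neighbor $a$ of $v$ in $\sigma$ lies in $\sigma'$, so $w\in I(a,\bar v)$ and $a\leq_vw$. By Lemma~\ref{lem:Antipode}, $\bar v=w\in\sigma'$. Thus $\sigma\subseteq\sigma'$ by convexity, and we conclude by symmetry.
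\end{proof}

Let $X$ be a COM graph with set of walls $\Hc$, and fix a vertex $o$. For $v\in X$ and $H\in\Hc$, put $v_H=1$ if $H$ separates $v$ from $o$, and $v_H=0$ otherwise. For a cell $\sigma$, let $\sigma_H$ be the smallest real interval containing $\{v_H\mid v\in\sigma\}$. It is $\{0\}$, $\{1\}$ or $[0,1]$, and in the last case we say that $H$ \emph{crosses} $\sigma$. We need one result from the theory of complexes of oriented matroids.

\begin{thm}[Knauer--Marc]\label{thm:Elimination}
Let $\sigma,\sigma'$ be cells of a COM graph, and let $H_0$ be a wall with $\sigma_{H_0}\cap\sigma'_{H_0}=\emptyset$. Then there is a cell $\sigma''$, crossed by $H_0$, such that $\sigma''_H=\sigma_H\cap\sigma'_H$ for every wall $H$ for which this intersection is nonempty.
\end{thm}

Indeed, by~\cite[Theorems~1.1 and~4.9]{KM20}, a finite COM graph is the tope graph of a complex of oriented matroids whose covectors are the sign vectors of its cells; see also~\cite[\S3.1]{CGK}. The statement above is the strong elimination axiom for these covectors. If $X$ is infinite, one applies this to the set of vertices $v$ with $v_H\in\sigma_H\cup\sigma'_H$ for all $H$. This is a finite convex subgraph, and its cells are the cells of $X$ that it contains.

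%%%%%%%%%%
\section{The ample complex of a COM graph}\label{se:Ample}

\subsection{Ample sets}
Let $\Hc$ be any set, whose elements we keep calling walls. Let $\K$ be the set of finitely supported families $p=(p_H)_{H\in\Hc}$ with $p_H\in[0,1]$, endowed with the metric $d(p,q)=\sum_H|p_H-q_H|$. We use the following terminology.
\begin{itemize}
\item A \emph{box} is a set $B=\{p\in\K\mid p_H\in B_H\text{ for all }H\}$, where the $B_H\subseteq[0,1]$ are closed intervals. The smallest box containing $p$ and $q$ is
$$
[p,q]=\{v\in\K\mid d(p,v)+d(v,q)=d(p,q)\}.
$$
\item A \emph{cube} is a box $c$ whose factors $c_H$ are $\{0\}$, $\{1\}$ or $[0,1]$, all but finitely many being $\{0\}$. A \emph{cube complex} is a nonempty union of cubes of $\K$.
\item A \emph{polyhedron} is a finite union of convex hulls of finite subsets of $\K$.
\item An \emph{automorphism} $g$ of $\K$ is given by a permutation $H\mapsto gH$ of $\Hc$ and a finite set $N(g)\subseteq\Hc$, through the formula
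\begin{equation}\label{eq:Action}
(gp)_H=\begin{cases}p_{g^{-1}H}&\text{if }H\notin N(g),\\ 1-p_{g^{-1}H}&\text{if }H\in N(g).\end{cases}
\end{equation}
An automorphism of a cube complex is an automorphism of $\K$ preserving it.
\end{itemize}

\begin{defi}
A subset $P\subseteq\K$ is \emph{ample} if, for all distinct $p,q\in P$, the set $[p,q]\cap P$ contains a point other than $p$ and $q$.
\end{defi}

This is Menger convexity for the $\ell^1$-metric. Finite ample cube complexes correspond to the lopsided, or ample, sets of Lawrence~\cite{La83}; see~\cite{BCDK}. The intersection of an ample set with a box is ample. The next lemma is known, see for instance~\cite{Al13}, and we include the short proof.

\begin{lem}\label{lem:Contractible}
A nonempty ample polyhedron $P$ is contractible.
\end{lem}

\begin{proof}
If $P$ were the union of two disjoint nonempty compact sets, a pair of points realizing the distance between them would contradict ampleness. So $P$ is connected. We now argue by induction on the number of coordinates that are not constant on $P$. Such a coordinate maps $P$ onto a compact interval, and the fibers are ample polyhedra, contractible by induction. A surjective map between connected compact polyhedra whose fibers are contractible polyhedra is a homotopy equivalence, by Smale's Vietoris theorem~\cite{Sm57}.
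\end{proof}

\subsection{The complex $\Sigma(X)$}
Let $X$ be a COM graph with base vertex $o$ and set of walls $\Hc$. The map $v\mapsto(v_H)_H$ embeds $X$ isometrically in $\K$. An automorphism $g$ of $X$ extends to $\K$ by~\eqref{eq:Action}, where $N(g)$ is the set of walls separating $o$ from $go$. Each cell $\sigma$ spans the cube $\hat\sigma$ with factors $\sigma_H$. For $v\in\sigma$ we have $\hat\sigma=[v,\bar v]$, so $\hat\sigma\cap X=\sigma$, and the dimension of $\hat\sigma$ is the diameter of $\sigma$. We set
$$
\Sigma(X)=\bigcup_{\sigma\text{ cell of }X}\hat\sigma .
$$
For finite $X$, this is the geometric realization of the upset of the system of covectors, which is considered in~\cite{BCK18}.

\begin{prop}\label{prop:Sigma}
The cube complex $\Sigma(X)$ is ample. If a group $G$ acts geometrically on $X$, then $\Sigma(X)$ is finite-dimensional and contractible, its bounded subsets meet finitely many cubes, and $G$ acts on it properly and cocompactly. If $X$ is the Cayley graph of an \EMIS $(W,S)$, then $\dim\Sigma(X)\leq D(W,S)$.
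\end{prop}

\begin{proof}
Let $p\in\hat\sigma$ and $q\in\hat\sigma'$ be distinct. If $\sigma_H\cap\sigma'_H$ is nonempty, it is equal to $\sigma_H$ or to $\sigma'_H$, so it contains $p_H$ or $q_H$. Suppose first that this holds for every $H$. Then there is a point $v\in\hat\sigma\cap\hat\sigma'\cap[p,q]$, and the segments from $p$ to $v$ and from $v$ to $q$ lie in $\Sigma(X)\cap[p,q]$.

Otherwise, take $H_0$ and $\sigma''$ as in Theorem~\ref{thm:Elimination}. When $\sigma_H\cap\sigma'_H$ is empty we have $\{p_H,q_H\}=\{0,1\}$. So $\sigma''_H$ contains $p_H$ or $q_H$ for every $H$, and $\hat\sigma''\cap[p,q]$ contains a point whose $H_0$-coordinate is $1/2$. This point is neither $p$ nor $q$. Hence $\Sigma(X)$ is ample.

If $G$ acts geometrically, Lemma~\ref{lem:FiniteCells} shows that there are finitely many orbits of cells. The cubes $\hat\sigma$ therefore have bounded dimension, and a bounded set meets finitely many of them. So the action on $\Sigma(X)$ is proper and cocompact. The points of $\Sigma(X)$ supported in a given finite set of walls form a contractible subcomplex, by Lemma~\ref{lem:Contractible}. These subcomplexes exhaust $\Sigma(X)$, which is thus contractible. The last assertion follows from Proposition~\ref{prop:EMISCOM}.
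\end{proof}

\begin{ex}
If $X$ is a median graph, then $\Sigma(X)$ is the associated CAT(0) cube complex. If $X$ is the hexagonal tiling, which is the Cayley graph of type $\tilde A_2$, then $\Sigma(X)$ is obtained by filling each hexagon with a $3$-cube. The three edges of $X$ at a vertex pairwise span squares but do not span a cube, so $\Sigma(X)$ is not a CAT(0) cube complex.
\end{ex}

The next lemma lets us return from $\Sigma(X)$ to $X$.

\begin{lem}\label{lem:Meet}
If $\hat\sigma\cap\hat\sigma'\neq\emptyset$, then $\sigma\cap\sigma'\neq\emptyset$.
\end{lem}

\begin{proof}
Let $u\in\sigma$ and let $v$ be its gate in $\sigma'$. A wall separating $u$ from $v$ separates $u$ from all of $\sigma'$. Since the two cubes meet, this wall crosses $\sigma$. Hence $v\in\hat\sigma\cap X=\sigma$.
\end{proof}

\subsection{The word problem}
The following argument is modeled on Tits' solution of the word problem for Coxeter groups.

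\begin{prop}\label{prop:Word}
A group $G$ acting geometrically on a COM graph $X$ is finitely presented and has solvable word problem.
\end{prop}

\begin{proof}
Write $\Sigma=\Sigma(X)$. Call an edge-path of $\Sigma$ \emph{reduced} if no coordinate changes twice along it. A \emph{flip} replaces two consecutive sides of a square of $\Sigma$ by the other two.

Let $f,f'$ be edges of $\Sigma$ in the same direction $H$, with midpoints $m\neq m'$. The set $[m,m']\cap\Sigma$ is a union of faces of $[m,m']$, and it is connected by Lemma~\ref{lem:Contractible}. It therefore contains an edge of $[m,m']$ issuing from $m$, and this edge is a midline of a square of $\Sigma$. By induction on $d(m,m')$, the edges $f$ and $f'$ are the ends of a strip of squares whose two sides are reduced paths.

We claim that two reduced paths $\gamma,\gamma'$ with the same endpoints are related by flips, and use induction on their common length. Let $f$ be the first edge of $\gamma$, and write $\gamma'=\alpha f'\alpha'$ with $f'$ in the direction of $f$. By induction, flips turn $\alpha$ into a side of a strip from $f$ to $f'$. Flipping across the strip gives a reduced path starting with $f$, and the induction hypothesis applies to the rest of this path.

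A path that is not reduced has a subpath $f\alpha f'$, where $f$ and $f'$ have the same direction and $f\alpha$ is reduced. The same flips turn it into a path that crosses $f$ and immediately returns, and which can then be shortened. Let $\Delta$ be the maximal degree of a vertex of $\Sigma$. There are at most $\Delta^n$ paths of length $n$ from a given vertex, so a loop of length $n$ can be contracted using at most $n\Delta^n$ flips. By Proposition~\ref{prop:Sigma}, $G$ is finitely presented with at most exponential Dehn function, and so has solvable word problem; see~\cite{Br02}.
\end{proof}

%%%%%%%%%%
\section{Displacement functions on ample complexes}\label{se:Displacement}

In this section, $\Sigma\subseteq\K$ is an ample cube complex of finite dimension $D$, and $g$ is an automorphism of $\Sigma$. We assume neither local finiteness nor the existence of a cocompact action. The \emph{displacement function} of $g$ is $\delta_g(p)=d(p,gp)$.

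\subsection{Essential walls}
For $p,q\in\K$, $H\in\Hc$ and $i\in\Z$, formula~\eqref{eq:Action} gives
\begin{equation}\label{eq:Shift}
|(g^ip)_H-(g^iq)_H|=|p_{g^{-i}H}-q_{g^{-i}H}|.
\end{equation}
Call a wall \emph{periodic} if its $\langle g\rangle$-orbit is finite. For such a wall, the sequence $i\mapsto(g^ip)_H$ is periodic. For any other wall, \eqref{eq:Shift} vanishes when $|i|$ is large. Taking $q=gp$ and then $q=0$, we see that the sequence $i\mapsto(g^ip)_H$ is constant near $-\infty$ and near $+\infty$, and that its two limits belong to $\{0,1\}$ and do not depend on $p$. We say that $H$ is \emph{essential} if it is not periodic and these limits differ. Every automorphism commuting with $g$ permutes the essential walls. Let $\tau(g)$ be the number of $\langle g\rangle$-orbits of essential walls.

\begin{lem}\label{lem:Essential}
We have $\delta_g(p)\geq\tau(g)$ for all $p\in\K$, with equality if and only if the sequence $i\mapsto(g^ip)_H$ is monotone for every wall $H$.
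\end{lem}

\begin{proof}
Group the terms of $\delta_g(p)=\sum_H|(gp)_H-p_H|$ by orbits. By~\eqref{eq:Shift}, the orbit of a non-periodic wall $H$ contributes the total variation of $i\mapsto(g^ip)_H$. This is at least $1$ if $H$ is essential and at least $0$ otherwise, with equality exactly when the sequence is monotone. The orbit of a periodic wall contributes $0$ exactly when its sequence is constant, and a periodic sequence is constant if and only if it is monotone.
\end{proof}

The rest of the section is devoted to the following theorem. Theorem~\ref{thm:3} is the case $B=\K$, and other boxes are needed only in \S\ref{se:Centralizers}.

\begin{thm}\label{thm:Main}
Let $B$ be a box such that $gB=B$ and $\Sigma\cap B\neq\emptyset$.
\begin{enumerate}
\item There is $u\in\Sigma\cap B$ such that $d(u,g^ku)=k\,\tau(g)$ for all $k\geq0$.
\item Any two points $x,y\in\Sigma\cap B$ are joined by a polygonal path in $\Sigma\cap B$ along which $\delta_g\leq\max\{\delta_g(x),\delta_g(y)\}$.
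\end{enumerate}
\end{thm}

The displacement along the path will be controlled by the following inequality.

\begin{lem}\label{lem:Between}
If $u\in[x,gu]$, then $\delta_g(u)\leq\delta_g(x)$.
\end{lem}

\begin{proof}
We have $d(u,gu)=d(x,gu)-d(x,u)=d(x,gu)-d(gx,gu)\leq d(x,gx)$.
\end{proof}

\subsection{Reduction to finitely many walls}\label{ss:Truncation}
In general $g$ preserves no compact subset of $\Sigma$. To apply a fixed point theorem, we must bring $gu$ back into a fixed finite subcomplex, by moving it towards $x$ and $y$ at the same time.

Fix $x,y\in\Sigma\cap B$. Choose a finite set $F\subseteq\Hc$ containing $N(g)$ and the supports of $x$ and $y$. Enlarge it so that it contains every finite $\langle g\rangle$-orbit that it meets, and so that its intersection with each infinite orbit consists of consecutive elements. Let $H_1,\dots,H_t$ be the last elements of $F$ in the infinite orbits that it meets. We call the sequences
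$$
gH_j,\ g^2H_j,\ g^3H_j,\ \dots\qquad(1\leq j\leq t)
$$
the \emph{rays}. They are pairwise disjoint and disjoint from $F$. Since $N(g)\subseteq F$, we have
\begin{equation}\label{eq:Ray}
(gp)_{gH}=p_H\qquad\text{for all $p\in\K$ and all $H$ on a ray.}
\end{equation}
Let $F_n$ be the union of $F$ and the first $n$ walls of each ray. Let $\Sigma_n$ be the finite ample subcomplex formed by the points of $\Sigma$ supported in $F_n$, and put $\Sigma_\infty=\bigcup_n\Sigma_n$. Then $x,y\in\Sigma_0$ and $g\Sigma_n\subseteq\Sigma_{n+1}$.

A point of $\Sigma_\infty$ is \emph{decreasing} if its coordinates are non-increasing along each ray. For $w\in\K$, consider the box
$$
C(w)=\{v\in\K\mid v_H=w_H\text{ for }H\in F,\quad v_H\leq w_H\text{ for }H\notin F\}.
$$
As $x$ and $y$ vanish outside $F$,
\begin{equation}\label{eq:C}
C(w)\subseteq[x,w]\cap[y,w].
\end{equation}

\begin{lem}\label{lem:Truncation}
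There is an integer $n$ such that $C(w)\cap\Sigma_n\neq\emptyset$ whenever $w$ belongs to a cube of $\Sigma_\infty$ that contains a decreasing point.
\end{lem}

\begin{proof}
Suppose not. For each $n$, choose a cube $c^n\subseteq\Sigma_\infty$ containing a decreasing point, and $w^n\in c^n$ with $C(w^n)\cap\Sigma_n=\emptyset$. Let $A_n$ be the finite set of walls $H\notin F$ with $c^n_H=\{1\}$. It is contained in the union of the rays. If $H'$ precedes a wall of $A_n$ on its ray, the decreasing point has $H'$-coordinate $1$, so $c^n_{H'}$ is $\{1\}$ or $[0,1]$. Since $\dim c^n\leq D$, we obtain:
\begin{itemize}
\item[$(*)$] a wall of $A_n$ is preceded on its ray by at most $D$ walls outside $A_n$.
\end{itemize}

Restrict $n$ to an infinite set of indices along which the factors $c^n_H$ with $H\in F$ are constant, and the indicator functions of the $A_n$ converge pointwise to that of a set $A$. We claim that $A_m\subseteq A$ for all large indices $m$. It is enough to check this on each of the finitely many rays. If only finitely many walls of the ray lie outside $A$, then $A_m$ avoids all of them for large $m$. Otherwise, consider an initial segment of the ray containing $D+1$ walls outside $A$. For large $m$, the set $A_m$ agrees with $A$ on this segment, and by $(*)$ it contains no later wall of the ray. This proves the claim.

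Fix such an $m$. Since $A_m$ is finite, $A_m\subseteq A_n\cap F_n$ for some index $n$. Let $v$ be the point that agrees with $w^n$ on $F$, equals $1$ on $A_m$, and vanishes elsewhere. Then $v\in c^m\subseteq\Sigma$, because $c^m$ and $c^n$ have the same factors over $F$. Moreover $v$ is supported in $F_n$, and $v\in C(w^n)$ because $w^n$ equals $1$ on $A_n$. This contradicts the choice of $w^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
We use the following special case of the fixed point theorem of Eilenberg and Montgomery~\cite{EM46}.

\begin{thm}[Eilenberg--Montgomery]\label{thm:EM}
Let $Q$ be a contractible compact polyhedron. Let $\Phi$ assign to each $u\in Q$ a nonempty contractible compact polyhedron $\Phi(u)\subseteq Q$, in such a way that $\{(u,v)\mid v\in\Phi(u)\}$ is closed in $Q\times Q$. Then $u\in\Phi(u)$ for some $u\in Q$.
\end{thm}

The use of a fixed point theorem to produce a connected set of solutions goes back to Browder~\cite{Bro60}. The separation argument in part (2) below is of the kind given by Solan and Solan~\cite{SS23} for Browder's theorem.

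\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Fix $x,y\in\Sigma\cap B$, keep the notation of \S\ref{ss:Truncation}, and let $n$ be given by Lemma~\ref{lem:Truncation}. Set
$$
Q=\Sigma_n\cap B\qquad\text{and}\qquad R=\{u\in Q\mid u\in[x,gu]\ \text{ or }\ u\in[y,gu]\}.
$$
By Lemma~\ref{lem:Contractible}, $Q$ and its nonempty intersections with boxes are contractible polyhedra. The set $R$ contains $x$ and $y$. It is cut out in $Q$ by finitely many non-strict affine inequalities, combined by unions and intersections, so it is a polyhedron.

If $u\in R$, then $gu$ is decreasing. Indeed, for $H$ on a ray we have $x_H=y_H=0$, and so $(gu)_{gH}=u_H\leq(gu)_H$ by~\eqref{eq:Ray}. Choose $\varepsilon_0>0$ such that every cube of $\Sigma_n$ at distance at most $\varepsilon_0$ from $R$ meets $R$. If $u\in Q$ and $d(u,R)\leq\varepsilon_0$, then $gu$ lies in a cube of $\Sigma_\infty$ containing a decreasing point, and so $C(gu)$ meets $\Sigma_n$. Moreover $C(gu)\subseteq[x,gu]\subseteq B$ by~\eqref{eq:C}. Therefore
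\begin{equation}\label{eq:Nonempty}
C(gu)\cap Q\neq\emptyset\qquad\text{for all $u\in Q$ with }d(u,R)\leq\varepsilon_0.
\end{equation}

\smallskip
\noindent{\bf Proof of (1).} For $u\in Q$, define
$$
\Phi(u)=\begin{cases}
C(gu)\cap Q&\text{if }d(u,R)<\varepsilon_0,\\
[x,gu]\cap Q&\text{if }d(u,R)=\varepsilon_0,\\
\{x\}&\text{if }d(u,R)>\varepsilon_0.
\end{cases}
$$
These sets are nonempty by~\eqref{eq:Nonempty}, hence contractible. The conditions $v\in C(gu)$ and $v\in[x,gu]$ are closed in $(u,v)$, and $[x,gu]$ contains both $C(gu)$ and $x$. So the graph of $\Phi$ is closed, and Theorem~\ref{thm:EM} gives a point $u\in\Phi(u)$. In all three cases $u\in[x,gu]$. Thus $u\in R$, we are in the first case, and $u\in C(gu)$.

This says that the vector $gu-u$ is non-negative and vanishes on $F$. As $u,gu\in\Sigma_\infty$, it is supported on the rays. By~\eqref{eq:Action} and~\eqref{eq:Ray}, the vector $g^{i+1}u-g^iu$ is, for $i\geq0$, the same vector shifted $i$ steps along the rays. In particular it is non-negative, and so $d(u,g^ku)=k\,\delta_g(u)$ for all $k\geq0$. It follows that
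$$
d(g^au,g^bu)=\sum_{i=a}^{b-1}d(g^iu,g^{i+1}u)
$$
for all integers $a<b$. Every sequence $i\mapsto(g^iu)_H$ is therefore monotone, and $\delta_g(u)=\tau(g)$ by Lemma~\ref{lem:Essential}.

\smallskip
\noindent{\bf Proof of (2).} By Lemma~\ref{lem:Between}, we have $\delta_g\leq\max\{\delta_g(x),\delta_g(y)\}$ on the polyhedron $R$. It is thus enough to show that $y$ belongs to the connected component $R_0$ of $x$ in $R$. Suppose that it does not. Put $\varphi(u)=d(u,R_0)$, and choose $\varepsilon>0$ such that $2\varepsilon\leq\varepsilon_0$ and $\varphi>2\varepsilon$ on $R\setminus R_0$. For $u\in Q$, define
$$
\Psi(u)=\begin{cases}
\{y\}&\text{if }\varphi(u)<\varepsilon,\\
[y,gu]\cap Q&\text{if }\varphi(u)=\varepsilon,\\
C(gu)\cap Q&\text{if }\varepsilon<\varphi(u)<2\varepsilon,\\
[x,gu]\cap Q&\text{if }\varphi(u)=2\varepsilon,\\
\{x\}&\text{if }\varphi(u)>2\varepsilon.
\end{cases}
$$
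As before, these sets are nonempty and contractible. By~\eqref{eq:C}, the second set contains the first and the third, and the fourth contains the third and the fifth, so the graph of $\Psi$ is closed. Theorem~\ref{thm:EM} gives a point $u\in\Psi(u)$, and in all five cases $u\in R$. If $u\in R_0$, then $\varphi(u)=0$ and $u=y\notin R_0$. If $u\notin R_0$, then $\varphi(u)>2\varepsilon$ and $u=x\in R_0$. Both are impossible.
\end{proof}

%%%%%%%%%%
\section{The conjugacy problem}\label{se:Conjugacy}

\subsection{Groups acting on COM graphs}
With Theorem~\ref{thm:Main} in place of convexity, we can conclude as for CAT(0) groups~\cite[III.$\Gamma$.1]{BH99}.

\begin{thm}\label{thm:COM}
Let $G$ act geometrically on a COM graph $X$, and let $|\cdot|$ be the word length for a finite generating set. Then $G$ has solvable conjugacy problem. Moreover, there is a constant $M$ such that any two conjugate elements of length at most $n$ are conjugate by an element of length at most $M^{n+1}$.
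\end{thm}

\begin{proof}
By Proposition~\ref{prop:Sigma}, Theorem~\ref{thm:Main} applies to $\Sigma(X)$, and there is $\rho$ such that every point of $\Sigma(X)$ is within distance $\rho$ of the orbit $Go$. The set $T=\{h\in G\mid d(o,ho)\leq2\rho+1\}$ is finite. By the \v{S}varc--Milnor lemma, there is $\lambda\geq 1$ such that $d(o,ho)\leq\lambda|h|$ and $|h|\leq\lambda\,d(o,ho)+\lambda$ for all $h\in G$. We take $\rho$ and $\lambda$ to be integers.

Let $g$ and $g'=a^{-1}ga$ have length at most $n$. Then $\delta_g(o)\leq\lambda n$ and $\delta_g(ao)=d(o,g'o)\leq\lambda n$. By Theorem~\ref{thm:Main}(2), there are points $o=p_0,p_1,\dots,p_r=ao$ of $\Sigma(X)$, with $r\geq1$, such that $d(p_{i-1},p_i)\leq1$ and $\delta_g(p_i)\leq\lambda n$. Choose $a_i\in G$ with $d(a_io,p_i)\leq\rho$, where $a_0=e$ and $a_r=a$. Then $a_{i-1}^{-1}a_i\in T$, and the conjugates $g_i=a_i^{-1}ga_i$ satisfy
$$
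d(o,g_io)=\delta_g(a_io)\leq\lambda n+2\rho.
$$

Let $\Omega_n$ be the set of elements of length at most $\lambda(\lambda n+2\rho)+\lambda$. We have shown that two elements of length at most $n$ are conjugate if and only if one can pass from one to the other by conjugating successively by elements of $T$, without leaving $\Omega_n$. Since $\Omega_n$ is finite and the word problem is solvable (Proposition~\ref{prop:Word}), this can be decided. A shortest such sequence has fewer than $|\Omega_n|$ steps, which gives the bound on the conjugator.
\end{proof}

\subsection{Conjugation by generators in an \EMIS}
Let $(W,S)$ be an \EMIS and write $D=D(W,S)$. By Propositions~\ref{prop:EMISCOM} and~\ref{prop:Sigma}, $X=\Cay(W,S)$ is a COM graph and the cubes of $\Sigma(X)$ have diameter at most $D$. For $v,w\in W$ we have $\delta_w(v)=\ell(v^{-1}wv)$.

\begin{thm}\label{thm:EMIS}
The group $W$ has solvable conjugacy problem. If $w,w'\in W$ are conjugate and have length at most $n$, there is a sequence $w=w_0,w_1,\dots,w_r=w'$ such that $w_i=s_iw_{i-1}s_i$ with $s_i\in S$, and $\ell(w_i)\leq n+2D$, for $1\leq i\leq r$.
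\end{thm}

\begin{proof}
The first assertion is a case of Theorem~\ref{thm:COM}. Write $w'=a^{-1}wa$. Theorem~\ref{thm:Main}(2) gives a path $\gamma$ from $e$ to $a$ in $\Sigma(X)$ along which $\delta_w\leq n$. Let $U\subseteq X$ be the union of the finitely many cells $\sigma$ such that $\hat\sigma$ meets $\gamma$. These closed cubes cover the connected set $\gamma$, so Lemma~\ref{lem:Meet} shows that $U$ spans a connected subgraph. It contains $e$ and $a$. Every $v\in U$ is within distance $D$ of $\gamma$, so $\delta_w(v)\leq n+2D$. Take an edge-path $e=v_0,v_1,\dots,v_r=a$ in $U$, with $v_i=v_{i-1}s_i$, and put $w_i=v_i^{-1}wv_i$.
\end{proof}

\begin{rem}
The constant $2D$ has the right order of magnitude. In the dihedral Coxeter system of order $2m$ with $m$ odd, we have $D=m$ and the two generators are conjugate. Any sequence of conjugations by generators from one to the other passes through the longest element. So $2D$ cannot be replaced by a number smaller than $D-1$.
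\end{rem}

\subsection{Powers and roots}

\begin{cor}\label{cor:Powers}
Let $(W,S)$ be an \EMIS and $w\in W$.
\begin{enumerate}
\item The limit of $\ell(w^k)/k$ is the integer $\tau(w)$, and $w$ has a conjugate $w'$ such that
$$
k\,\tau(w)\leq\ell\big((w')^k\big)\leq k\,\tau(w)+2D\qquad\text{for all }k\geq1.
$$
\item There is an algorithm that computes $\tau(w)$ from $w$.
\item One can decide whether $w$ has finite order. The elements of finite order form finitely many conjugacy classes.
\item One can decide, given $w$ and $k\geq1$, whether $w$ is a $k$-th power. The roots of $w$ lie in finitely many conjugacy classes.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $u$ be given by Theorem~\ref{thm:Main}(1) for $g=w$. For $v\in W$, the length of $v^{-1}w^kv$ differs from $d(u,w^ku)=k\,\tau(w)$ by at most $2d(u,v)$. This gives the limit, for $w$ and for each of its conjugates. By subadditivity, the lower bound holds for every conjugate $w'$ of $w$. For the upper bound, choose $v$ with $d(u,v)\leq D$ and put $w'=v^{-1}wv$.

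(2) Take $k=2D+1$. By Theorem~\ref{thm:EMIS}, we can compute the minimal length $\mu$ of a conjugate of $w^k$. By (1), $\tau(w)=\lfloor\mu/k\rfloor$.

(3) By (1), $w$ has finite order if and only if $\tau(w)=0$, and it is then conjugate to an element of length at most $2D$.

(4) If $v^k=w$, then $\tau(v)=\tau(w)/k\leq\ell(w)$, so $v$ is conjugate to an element of length at most $\ell(w)+2D$. Hence $w$ is a $k$-th power if and only if it is conjugate to the $k$-th power of one of these finitely many elements.
\end{proof}

%%%%%%%%%%
\section{Centralizers}\label{se:Centralizers}

A group is of \emph{type $F_\infty$} if it has a classifying space with finitely many cells in each dimension. We use Brown's criterion~\cite[Propositions~1.1 and~3.1]{Brown87}: a group is of type $F_\infty$ if it acts on a contractible simplicial complex with finitely many orbits of simplices and with simplex stabilizers of type $F_\infty$.

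\begin{thm}\label{thm:Centralizer}
Let $G$ act geometrically on a COM graph $X$. Then the centralizer $Z$ of any element $g\in G$ is of type $F_\infty$.
\end{thm}

\begin{proof}
Write $\Sigma=\Sigma(X)$ and $\Min(g)=\{p\in\Sigma\mid\delta_g(p)=\tau(g)\}$. This set is $Z$-invariant. Let $\pi$ be the projection of $\K$ that keeps only the coordinates of the periodic walls of $g$. As $Z$ permutes these walls, it acts on the cube complex $\pi(\Sigma)$, and $\pi$ is equivariant. Let $Y$ be the fixed set of $g$ in $\pi(\Sigma)$. It is a $Z$-invariant subcomplex of the barycentric subdivision, and the stabilizer of a simplex of $Y$ is the stabilizer of its barycenter.

We have $\pi(\Min(g))=Y$. Indeed, Lemma~\ref{lem:Essential} gives $\pi(\Min(g))\subseteq Y$, and the other inclusion follows from Theorem~\ref{thm:Main}(1) applied to the $g$-invariant boxes $\pi^{-1}(y)$ for $y\in Y$. We now check the three hypotheses of Brown's criterion.

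\smallskip
\noindent{\bf The complex $Y$ is contractible.} It is nonempty by Theorem~\ref{thm:Main}(1). Let $y,y'\in Y$ be distinct, and lift them to $p,p'\in\Min(g)$. The box $B=\pi^{-1}([y,y'])$ is $g$-invariant. By Theorem~\ref{thm:Main}(2), there is a path from $p$ to $p'$ in $\Min(g)\cap B$, and it projects to a path from $y$ to $y'$ in $Y\cap[y,y']$. So $Y$ is ample. The points of $Y$ supported in a given finite set of walls thus form a finite subcomplex that is empty or contractible, by Lemma~\ref{lem:Contractible}. These subcomplexes exhaust $Y$.

\smallskip
\noindent{\bf There are finitely many orbits of simplices.} Let $\rho$ be as in the proof of Theorem~\ref{thm:COM}. If $ao$ is within distance $\rho$ of $\Min(g)$, then $a^{-1}ga$ moves $o$ by at most $\tau(g)+2\rho$, and so belongs to a fixed finite set. Such elements $a$ therefore lie in finitely many cosets $Za$, and $\Min(g)$ is contained in a bounded neighborhood of $Zo$. Hence only finitely many $Z$-orbits of cubes of $\Sigma$ meet $\Min(g)$. The projections of these cubes cover $Y$.

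\smallskip
\noindent{\bf The stabilizers are of type $F_\infty$.} Let $p\in\Min(g)$ and $y=\pi(p)$. The essential walls form $\tau(g)$ free $\langle g\rangle$-orbits, and the stabilizer $Z_y$ permutes these walls and commutes with $g$. This defines a homomorphism from $Z_y$ to the wreath product $\Z\wr\mathfrak S_{\tau(g)}$. We show that any $z$ in its kernel fixes $p$, one coordinate $H$ at a time.
\begin{itemize}
\item If $H$ is periodic, then $(zp)_H=p_H$ because $z$ fixes $y$.
\item If $H$ is neither periodic nor essential, Lemma~\ref{lem:Essential} shows that all points of $\Min(g)$ have the same $H$-coordinate, namely the common value of the two limits attached to $H$.
\item If $H$ is essential, then $zH=H$, so $z$ acts on this coordinate by $t\mapsto t$ or by $t\mapsto1-t$. In the second case the sequences $(g^ip)_H$ and $(g^izp)_H$ would have different limits at $+\infty$, which is impossible.
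\end{itemize}
The kernel is therefore finite, by properness. The image is finitely generated and virtually abelian, so $Z_y$ is of type $F_\infty$.
\end{proof}

%%%%%%%%%%
\section{Further questions and open problems}\label{se:Open}

\subsection{On non-positive curvature}
Theorems~\ref{thm:COM} and~\ref{thm:Centralizer} are among the standard consequences of being CAT(0) or biautomatic, so neither property of an \EMIS can be refuted through them. Our paths depend on the element $g$ and do not provide a combing. For the same reason, the method treats one element at a time.

\begin{question}
Is the simultaneous conjugacy problem for finite tuples solvable in every \EMIS? Is the centralizer of every finite subset finitely generated?
\end{question}

\subsection{On cyclic shifts}
In a Coxeter system, every element can be brought to minimal length in its conjugacy class by conjugations by generators that never increase the length~\cite{GP93,Ma21}. Theorem~\ref{thm:EMIS} shows that, in an \EMIS, it is enough to let the length exceed its initial value by $2D(W,S)$.

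\begin{question}
In an \EMIS, can every element be brought to minimal length in its conjugacy class by conjugations by generators that never increase the length?
\end{question}

\subsection{On systems without a sign character}
The sign character is needed to construct the walls in Proposition~\ref{prop:PartialCube}, and our arguments do not apply without it.

\begin{question}
Is the conjugacy problem solvable for every involution system whose weak order is a meet-semilattice?
\end{question}

\end{document}
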